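\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\BM}{d_{\mathrm{BM}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf Gaussian polytopes and the Banach--Mazur radius\\ of polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
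\footnotesize
Let $K\subset\R^n$ be any symmetric polytope with $2N$ vertices and let $G_m$ be the symmetric convex hull of $m=n^3$ independent standard Gaussian vectors.
It is shown that, with high probability and up to a power of $\ln N$, the distance $\BM(K,G_m)$ equals $\Lambda(K)^{2/3}$, where $\Lambda(K)$ is a deterministic factorization constant.
If $K$ has enough symmetries, then no symmetric convex body is farther from $K$, to the same precision.
This determines the exponent of the Banach--Mazur radius of every polytope with enough symmetries and polynomially many vertices or facets.
All exponents from $2/3$ to $1$ occur.
The lower estimate shows that operators from $K$ into $G_m$ have almost linear coefficients, and that no choice of these coefficients removes the small singular values of a square Gaussian matrix.
The upper estimates use regularized determinants.
\end{abstract}

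\section{Introduction}

All convex bodies in this paper are symmetric about the origin.
The Banach--Mazur distance $\BM(K,L)$ of two bodies in $\R^n$ is the least $d$ such that $T(K)\subset L\subset dT(K)$ for some invertible operator $T$.
The Banach--Mazur radius of $K$ is
$$ R(K):=\sup_L\BM(K,L). $$
John's theorem gives $R(B_2^n)=\sqrt n$ and $R(K)\ls n$, and Gluskin~\cite{Gluskin} found random polytopes with radius of order $n$.

The problem of computing $R(K)$ for a prescribed $K$ goes back to Gr\"unbaum and Pe\l czy\'nski~\cite{Pelczynski}, and most of the work on it concerns the cube or, by polarity, the cross-polytope $B_1^n$.
After Szarek's lower bound $c\sqrt n\ln n$~\cite{Szarek90}, Gaussian polytopes gave the exponents $5/9$ (Tikhomirov~\cite{Tikhomirov}), $4/7$ (Friedland~\cite{F47}) and $5/8$ (Hmadi~\cite{Hmadi} and, independently, Friedland~\cite{F58}).
Friedland, Naor and Youssef~\cite{FNY} lowered Giannopoulos's upper exponent $5/6$~\cite{Giannopoulos} to $2/3$.
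Friedland returned to the lower bound in~\cite[Theorem~7.1]{Fvar}, and no novelty is claimed here for the cube itself.
Very little is known for other centers.
The solved cases listed in~\cite{FNY} are the ellipsoid, the random bodies of Gluskin and their intersections with ellipsoids, and the sums $\ell_2^n\oplus\ell_1^n$ and $\ell_2^n\oplus\ell_\infty^n$ of Bourgain and Szarek~\cite{BS}.

Here the center is an arbitrary polytope with few vertices.
Throughout,
$$ K=\conv\{\pm x:x\in\cV\}\subset\R^n,\qquad |\cV|=N,\qquad \lambda:=\ln(eN), $$
and $\cV$ spans $\R^n$.
For $V:\R^p\to\R^n$ put $\ell_K(V)=\E\|Vg\|_K$, where $g$ is a standard Gaussian vector in $\R^p$, and define
\begin{equation}\label{eq:Lambda}
\Lambda(K):=\inf\bigl\{\ell_K(V):\ p\in\mathbb N,\ A:\R^n\to\R^p,\ A(K)\subset B_1^p,\ VA=I\bigr\}.
\end{equation}
This linear invariant lies between $cn$ and $n^{3/2}$.
It measures how well zonotopes fill the polar body $K^\circ$, and is thus a relative of the parameters studied in~\cite{GL,GMP}.

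As in~\cite{F47,Hmadi}, the random body is $G_m=\Gamma(B_1^m)$, where $m=n^3$ and $\Gamma=[g_1\ \cdots\ g_m]$ is a standard Gaussian $n\times m$ matrix.

\begin{theorem}\label{thm:main}
There are absolute constants $C,n_0$ such that every polytope $K$ as above in dimension $n\gr n_0$ satisfies
$$ \Pp\left\{\lambda^{-C}\Lambda(K)^{2/3}\ls\BM(K,G_m)\ls\lambda^{C}\Lambda(K)^{2/3}\right\}\gr1-\frac1n. $$
\end{theorem}

Recall that $K$ has enough symmetries if only scalar operators commute with all of its linear symmetries.
Such a $K$ is placed so that its symmetries are orthogonal and $\max_{x\in K}|x|=1$.
In this position put
$$ \zeta(K):=\min_\mu\max_{x\in K}\int_{S^{n-1}}|\langle u,x\rangle|\,d\mu(u), $$
where $\mu$ runs over probability measures.
Write $a\sim b$ if $\lambda^{-C}a\ls b\ls\lambda^Ca$ with an absolute constant $C$.

\begin{theorem}\label{thm:radius}
Let $n\gr n_0$.
If $K$ has enough symmetries, then
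\begin{equation}\label{eq:radius} R(K)\sim\Lambda(K)^{2/3}\sim n^{4/3}\zeta(K)^{2/3}. \end{equation}
Without any symmetry assumption,
\begin{equation}\label{eq:general} \lambda^{-C}\Lambda(K)^{2/3}\ls R(K)\ls\lambda^Cn^{1/4}\Lambda(K)^{1/2}. \end{equation}
\end{theorem}

Since $R(K)=R(K^\circ)$, the theorem also covers polytopes with few facets.
Suppose that $N$ is polynomial in $n$.
By~\eqref{eq:radius}, the same random body $G_m$ is, up to logarithms, a farthest point of the compactum from each polytope with enough symmetries.
By~\eqref{eq:general}, an arbitrary $K$ is at distance $n^{1-o(1)}$ from some body if and only if $\Lambda(K)=n^{3/2-o(1)}$.

If $K$ has enough symmetries and they act transitively on its vertices $\pm x_1,\ldots,\pm x_N$, then averaging over the group turns~\eqref{eq:radius} into
\begin{equation}\label{eq:transitive}
R(K)\sim n^{4/3}\Bigl(\min_{|u|=1}\frac1N\sum_{i=1}^N|\langle u,x_i\rangle|\Bigr)^{2/3}.
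\end{equation}
For $B_1^n$ the minimum is $1/n$.
For another example let $k=2^t-1$ and take as vertices the vectors
$$ \pm k^{-1/2}\bigl((-1)^{\operatorname{Tr}(\alpha\omega+\beta\omega^3)}\bigr)_{\omega\in\mathbb F_{2^t}^*},\qquad \alpha,\beta\in\mathbb F_{2^t}. $$
Sign changes by these patterns and cyclic shifts provide the symmetries.
For uniform $\alpha,\beta$ the coordinates are $4$-wise independent, so the minimum is of order $k^{-1/2}$.
For the $\ell_1$ sum of $n/k$ copies of this polytope the minimum is of order $\sqrt k/n$, and hence $R(K)\sim n^{2/3}k^{1/3}$.
Thus every exponent in $[2/3,1]$ occurs for explicit centers.

\medskip
\noindent\textbf{Relation to earlier work.}
The use of small singular values in this problem is due to Szarek~\cite{Szarek90}.
Sparse approximation of coefficient vectors is used in~\cite{Tikhomirov,F47}, and the comparison of their number with a tail of order $e^{-cr^2}$ is taken from~\cite{Hmadi,F58}.
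The regularized determinant of Proposition~\ref{prop:exchange}, and its analysis by exchanging one vector, extend the argument of~\cite{FNY} from a basis to an overcomplete system.

A general center presents a difficulty which is absent for $B_1^n$.
If $T(K)\subset G_m$, then $Tx=\Gamma a(x)$ with $a(x)\in B_1^m$ for each $x\in\cV$, but the vectors $a(x)$ need not respect the linear relations among the vertices.
The first step shows that, because $K$ is fixed before $\Gamma$ is drawn, $a$ is within $\lambda^4/\sqrt n$ of a linear map.
This map is the candidate for $A$ in~\eqref{eq:Lambda}.
The second step bounds its singular values from below in terms of $d=\BM(K,G_m)$.
To do so, $T$ is treated as a perturbation of a Gaussian matrix, determined by a random sample of about $d^2$ terms.
After weighting on both sides, the perturbation is small in a Ky Fan norm.
Convexity of this norm makes a union bound over samples sufficient, although the set of all perturbations is much larger.

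\noindent\textbf{Organization of the paper.}
Section~2 collects notation and auxiliary lemmas.
The two steps just described occupy Sections~3 and~4.
Section~5 gives the upper estimates, and the theorems are deduced in Section~6.

\section{Reduction and notation}

The Euclidean norm is $|\cdot|$, and $x\otimes y=xy^*$.
For a matrix $B$, the operator and Hilbert--Schmidt norms are $\|B\|$ and $\|B\|_\HS$.
Its singular values in decreasing order are $s_j(B)$, and $\|B\|_{(r)}=\sum_{j\ls r}s_j(B)$ is the Ky Fan norm.
The eigenvalues of $(B^*B)^{1/2}$ in \emph{increasing} order are $\sigma_j(B)$.
The symbol $\preceq$ refers to the positive semidefinite order, and $P_H$ is the orthogonal projection onto $H$.
The letters $c,C$ stand for positive absolute constants, not necessarily the same at each occurrence.

If $A,V$ are as in~\eqref{eq:Lambda}, then $\ell_K(V)\gr\E\|AVg\|_1\gr c\tr(AV)=cn$.
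If $K\subset B_2^n\subset\sqrt nK$, the choice $A=I/\sqrt n$ is admissible.
Hence
\begin{equation}\label{eq:range} cn\ls\Lambda(K)\ls n^{3/2}. \end{equation}
Both theorems are therefore trivial, for a large $C$, when $\lambda>n^{1/40}$.
From now on $n$ is large and $\lambda\ls n^{1/40}$.
Note that $\lambda\gr1+\ln n$.

Besides concentration in Gauss space and on the rotation group~\cite{AGM}, the following results are used.
\begin{enumerate}
\item[(a)] (Szarek~\cite{Szarek91}.) An $n\times n$ standard Gaussian matrix satisfies $\sigma_j\gr c_1j/\sqrt n$ with probability at least $1-Ce^{-cj^2}$, for each $j\ls n$. Here $c_1\in(0,1)$ is absolute.
\item[(b)] (Matrix Chernoff and Bernstein inequalities~\cite{Tropp}.) If independent positive semidefinite $n\times n$ matrices have norms at most $b$ and their sum has mean $I$, then the sum is $\succeq I/2$ with probability at least $1-ne^{-1/(8b)}$.
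If $\bar Y$ is the average of $q$ independent copies of a $d_1\times d_2$ matrix $Y$ with $\|Y\|\ls b$ and $\|\E Y^*Y\|,\|\E YY^*\|\ls v$, then, with $d=d_1+d_2$,
$$ \E\|\bar Y-\E Y\|\ls C\sqrt{(v\ln d)/q}+C(b\ln d)/q. $$
\item[(c)] (Cohen~\cite{Cohen}, improving~\cite{NN}.) For $\delta<1/2$ there is a random $p\times p_0$ matrix $\Theta$, with $p\ls Cd\ln(d/\delta)$, whose columns each have $s\ls C\ln(d/\delta)$ nonzero entries $\pm s^{-1/2}$, and which satisfies $|v|/2\ls|\Theta v|\ls2|v|$ on any fixed subspace of dimension at most $d$ with probability at least $1-\delta$.
\end{enumerate}

For a body $L$ put $\cD(L)=\conv\{y\otimes y:y\in L\}$.
For a probability measure $\nu$ on $\cV$ put $\Sigma_\nu=\int x\otimes x\,d\nu\in\cD(K)$.

\begin{lemma}\label{lem:design}
{\rm(i)} If $\Sigma\in\cD(K)$ is invertible, then $\|v\|_K\ls|\Sigma^{-1/2}v|$ for all $v$.

{\rm(ii)} Every surjective $V:\R^p\to\R^n$ can be written as $\sum_{x\in\cV}x\otimes\xi_x$ with $\sum|\xi_x|\ls C\sqrt\lambda\,\ell_K(V)$.
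Moreover, $\|\Sigma_\nu^{-1/2}V\|_\HS\ls C\sqrt\lambda\,\ell_K(V)$ for some $\nu$ with $\Sigma_\nu$ invertible.
\end{lemma}

\begin{proof}
If $\Sigma=\E x\otimes x$ with $x\in K$, then $v=\E\langle\Sigma^{-1}v,x\rangle x$, and (i) follows by Cauchy--Schwarz.
By duality, the least value $b$ of $\sum|\xi_x|$ equals $\tr(FV)$ for some $F$ with $F(K)\subset B_2^p$.
Cauchy--Schwarz and the equivalence of Gaussian moments give
$$ b=\E\langle Vg,F^*g\rangle\ls\E\Bigl[\|Vg\|_K\max_{x\in\cV}|\langle Fx,g\rangle|\Bigr]\ls C\sqrt\lambda\,\ell_K(V). $$
Take $\nu(x)=|\xi_x|/b$.
The matrix with columns $\sqrt{\nu(x)}\,\Sigma_\nu^{-1/2}x$ has norm one, so $\|\Sigma_\nu^{-1/2}V\|_\HS^2\ls\sum|\xi_x|^2/\nu(x)=b^2$.
\end{proof}

For $a:\cV\to\R^m$ let $\res(\nu,a)$ be the minimum of $\int|a(x)-Ax|^2d\nu$ over linear maps $A$.
Fix $M=\lceil C_1n\ln n\rceil$ with $C_1$ a large absolute constant.
The next lemma is an instance of leverage score sampling.

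\begin{lemma}\label{lem:sample}
If $\Sigma_\nu$ is invertible and $a:\cV\to\R^m$, there are $z_1,\ldots,z_M\in\cV$ whose empirical measure $\hat\nu$ satisfies $\Sigma_{\hat\nu}\succeq c\Sigma_\nu$ and $\res(\hat\nu,a)\gr c\res(\nu,a)$.
\end{lemma}

\begin{proof}
Assume $\Sigma_\nu=I$.
After subtracting a linear map and scaling, assume also $\int a\otimes x\,d\nu=0$ and $\res(\nu,a)=\int|a|^2d\nu=1$.
(If the residual is zero, replace $|a|^2$ by $1$ below and keep only the first conclusion.)
Draw the $z_i$ independently with density $f=(1+|x|^2/n+|a|^2)/3$ with respect to $\nu$, and put $w_i=1/(Mf(z_i))\ls3/M$.
By the Chernoff inequality, with probability at least $3/4$,
$$ \sum w_iz_i\otimes z_i\succeq I/2,\qquad \sum w_i|a(z_i)|^2\gr1/2. $$
The matrix $B=\sum w_ia(z_i)\otimes z_i$ is centered and $\E\|B\|_\HS^2\ls3n/M$.
Hence $\|B\|_\HS^2\ls1/8$ can be arranged as well.
Then, for every $A$,
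$$ \frac3M\sum|a(z_i)-Az_i|^2\gr\frac12-2\|A\|_\HS\|B\|_\HS+\frac12\|A\|_\HS^2\gr\frac14.\qedhere $$
\end{proof}

The next two lemmas show that the definition of $\Lambda(K)$ tolerates a small Euclidean error and an exceptional subspace.

\begin{lemma}\label{lem:hash}
Let $t\gr1$ and let $A_0$ be linear with $A_0x\in B_1^{p_0}+tn^{-1/2}B_2^{p_0}$ for all $x\in\cV$.
Then there is $A:\R^n\to\R^p$, with $p\ls Cn\lambda$, such that $A(K)\subset B_1^p$ and $|Av|\gr c|A_0v|/(t\sqrt\lambda)$ for all $v$.
\end{lemma}

\begin{proof}
Write $A_0x=b_x+w_x$ according to the hypothesis.
Apply (c), with $\delta=1/(3N)$, to the $N$ subspaces $A_0(\R^n)+\R w_x$.
A matrix $\Theta$ which works for all of them satisfies $\|\Theta A_0x\|_1\ls\sqrt s+2\sqrt p\,|w_x|\ls Ct\sqrt\lambda$ for $x\in\cV$.
Take $A=\Theta A_0/(Ct\sqrt\lambda)$.
\end{proof}

\begin{lemma}\label{lem:removal}
Suppose $I\in\cD(K)$, $A(K)\subset B_1^p$, $1\ls r<n$ and $\sigma_{r+1}(A)>0$.
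Then there are an invertible $\Sigma\in\cD(K)$ and operators $A',V,V'$ such that $A'(K)\subset B_1^r$, $VA+V'A'=I$ and
$$ \|\Sigma^{-1/2}V\|^2\ls2\sigma_{r+1}(A)^{-2},\qquad \|\Sigma^{-1/2}V\|_\HS^2\ls2\sum_{i>r}\sigma_i(A)^{-2},\qquad \|\Sigma^{-1/2}V'\|\ls2r. $$
In particular, $\Lambda(K)^2\ls C\sum_{i>r}\sigma_i(A)^{-2}+Cr^3$.
\end{lemma}

\begin{proof}
Let the columns of $U$ be right singular vectors of $A$ for $\sigma_1(A),\ldots,\sigma_r(A)$, and let $H$ be their span.
Let $V_0$ be the pseudoinverse of $A(I-P_H)$, so that $V_0A=I-P_H$.
Choose $\Sigma_1\in\cD(K)$ so that $\Sigma=(I+\Sigma_1)/2$ minimizes $\det(U^*\Sigma^{-1}U)$.
Let $P=OO^*$ be the orthogonal projection onto $\Sigma^{-1/2}H$, where $O$ has $r$ orthonormal columns.
Moving $\Sigma_1$ towards $x\otimes x$ and differentiating gives
$$ |P\Sigma^{-1/2}x|^2\ls\tr(P\Sigma^{-1/2}\Sigma_1\Sigma^{-1/2})\ls2r\qquad(x\in K). $$
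Since $\|\Sigma^{-1}\|\ls2$, the operators
$$ A'=(2r)^{-1}O^*\Sigma^{-1/2},\qquad V'=2r\Sigma^{1/2}O,\qquad V=\Sigma^{1/2}(I-P)\Sigma^{-1/2}V_0 $$
have the required properties.
For the last assertion, use $x\mapsto\frac12(Ax,A'x)$ in~\eqref{eq:Lambda} and apply Lemma~\ref{lem:design}(i).
\end{proof}

\begin{lemma}\label{lem:rigid}
With probability at least $1-e^{-n}$, every operator $S$ on $\R^n$ satisfies $\ell_K(S)\ls2\max_j\|Sg_j\|_K$.
\end{lemma}

\begin{proof}
If $\ell_K(S)=1$, then $g\mapsto\|Sg\|_K$ is $\sqrt{\pi/2}$-Lipschitz.
Thus the seminorm $\frac1m\sum_j\|Sg_j\|_K$ lies in $[3/4,5/4]$ with probability at least $1-2e^{-cm}$.
The unit sphere of $\ell_K$ has a $1/10$-net of size at most $21^{n^2}$, and $m=n^3$.
If the estimate holds on the net, the seminorm is at least $1/2$ on the whole sphere.
\end{proof}

\section{The linearization estimate}

\begin{proposition}\label{prop:linear}
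With probability at least $1-e^{-cn}$ the following holds.
Whenever $T$ is linear and $a:\cV\to B_1^m$ satisfies $\Gamma a(x)=Tx$ on $\cV$, there is a linear $A_0:\R^n\to\R^m$ with
$$ |a(x)-A_0x|\ls\lambda^4/\sqrt n\qquad(x\in\cV). $$
\end{proposition}

\begin{proof}
By the minimax theorem, $\min_{A_0}\max_x|a(x)-A_0x|^2=\max_\nu\res(\nu,a)$.
Averaging $\nu$ with the uniform measure makes $\Sigma_\nu$ invertible at the cost of a factor $2$.
By Lemma~\ref{lem:sample}, it therefore suffices to consider empirical measures of sequences $z_1,\ldots,z_M$.
For such a sequence let $F$ be the $m\times M$ matrix with columns $a(z_i)/\sqrt M$.
Let $\Pi$ be the orthogonal projection of $\R^M$ onto $\{w:\sum w_iz_i=0\}$.
Then $\Gamma F\Pi=0$, and the residual equals $\|F\Pi\|_\HS^2$.
It will be shown that
\begin{equation}\label{eq:residual} \|F\Pi\|_\HS^2\ls C\lambda^7/n. \end{equation}

First the required event is described.
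Put $k=\lfloor cn/\ln n\rfloor$ with $c$ small.
The usual estimate for extreme singular values and a union bound show that, with probability at least $1-e^{-cn}$, every submatrix $\Gamma_J$ of $k$ columns has its singular values in $[\sqrt n/2,2\sqrt n]$.
Let $P^J$ be the orthogonal projection onto the orthogonal complement of the range of $\Gamma_J$.
If $\tilde B$ is a fixed $m\times M$ matrix whose rows in $J$ vanish, and $j\ls M$, then with probability at least $1-2e^{-cnj}$
\begin{equation}\label{eq:twosided}
\|P^J\Gamma\tilde B\|\gr c\sqrt n\,s_j(\tilde B),\qquad s_{2j}(\Gamma\tilde B)\ls3\sqrt M\,s_j(\tilde B).
\end{equation}
For the first inequality, condition on $\Gamma_J$, restrict to the top $j$ singular directions of $\tilde B$, and use the lower tail of the Hilbert--Schmidt norm of an $(n-k)\times j$ Gaussian matrix.
For the second, remove those directions.
For an $n\times M$ Gaussian matrix the function $(\sum_{i\ls j}s_i^2)^{1/2}$ is $1$-Lipschitz with mean at most $2\sqrt{jM}$, so $s_j\ls3\sqrt M$ with the stated probability.

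For an integer $j\in[\lambda^4,M]$ put $q=\lfloor nj/\lambda^2\rfloor\gr M$.
Require~\eqref{eq:twosided} for all $(z_i)$, all $J$, and all $\tilde B=\bar Y\Pi$, where $\bar Y$ is an average of $q$ matrices from $\{0,\pm\sqrt M\,e_l\otimes e_i:l\notin J,\ i\ls M\}$.
There are at most $e^{Cq\lambda}\ls e^{Cnj/\lambda}$ choices.
Hence all these requirements, for all such $j$, hold with probability at least $1-e^{-cn}$.

Work on this event and write $a_{il}=a(z_i)_l$ and $\bar a_l=\frac1M\sum_i|a_{il}|$.
Let $J$ index the $k$ largest numbers $\bar a_l$, so that $\bar a_l\ls1/k$ outside $J$.
Write $F=F'+F''$, where $F''$ consists of the rows in $J$, and put $B=F'\Pi$.
Then $\Gamma B=-\Gamma F''\Pi$, and in particular $P^J\Gamma B=0$.
The vector $(\bar a_l)_{l\notin J}$ is dominated by an average of vectors $k^{-1}\mathbf 1_{J'}$ with $|J'|=k$.
Therefore
\begin{equation}\label{eq:light} \sum_{l\notin J}\bar a_l\,g_l\otimes g_l\preceq\frac{4n}kI. \end{equation}
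Cauchy--Schwarz gives $|\langle\xi,F'w\rangle|\ls(\sum_{l\notin J}\bar a_l\xi_l^2)^{1/2}|w|$, and hence
\begin{equation}\label{eq:top} \|B\|^2\ls1/k,\qquad \|\Gamma B\|^2\ls4n/k. \end{equation}

Let $Y$ equal $\operatorname{sign}(a_{il})\sqrt M\,e_l\otimes e_i$ with probability $|a_{il}|/M$ for $l\notin J$, and $0$ otherwise.
Then $\E Y=F'$.
By~\eqref{eq:light}, both $Y$ and $n^{-1/2}\Gamma Y$ satisfy the hypotheses of the Bernstein inequality with $b=2\sqrt M$ and $v=4M/k\ls C\lambda^2$.
So for each $j\in[\lambda^4,M]$ some $\tilde B=\bar Y\Pi$ as above satisfies
$$ \|\tilde B-B\|+n^{-1/2}\|\Gamma(\tilde B-B)\|\ls\eps_j:=C\lambda^{5/2}(nj)^{-1/2}. $$
Since $P^J\Gamma B=0$, the first inequality in~\eqref{eq:twosided} gives $s_j(\tilde B)\ls C\eps_j$.
Consequently $s_j(B)\ls C\eps_j$, and the second inequality gives $s_{2j}(\Gamma B)\ls C\sqrt M\eps_j$.
Summing the squares, with~\eqref{eq:top} for the small indices, yields $\|B\|_\HS^2\ls C\lambda^6/n$ and $\|\Gamma B\|_\HS^2\ls C\lambda^7$.
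Finally, $\|F''\Pi\|_\HS^2\ls(4/n)\|\Gamma B\|_\HS^2$.
This proves~\eqref{eq:residual}.
\end{proof}

\section{The small singular value estimate}

The following lemma splits the inverse of a Gaussian matrix, away from its smallest singular values, into a left factor $\Phi$ and a right factor $\Psi_0$.

\begin{lemma}\label{lem:weights}
Let $\sqrt n\ls r\ls n$, and let $U$ be a fixed $m\times p$ matrix with orthonormal columns, where $n-11r\ls p\ls n$.
There are a set $J\subset\{1,\ldots,p\}$, an invertible operator $\Phi$ on $\R^n$ and an operator $\Psi_0:\R^J\to\R^p$, all functions of $\Gamma U$, such that
\begin{equation}\label{eq:weights}
\Phi\Gamma U\Psi_0\xi=\xi\quad(\xi\in\R^J\subset\R^n),\qquad |\Phi^{-1}w|=\sqrt r\,|w|\quad(w\perp\R^J).
\end{equation}
Moreover, each of the following holds with probability at least $1-Ce^{-cr^2}$.
\begin{enumerate}
\item[\rm(i)] For a fixed matrix $W$ with $p$ columns, $\|W\Psi_0\|_\HS\ls C\sqrt\lambda\,(\|W\|_\HS+\sqrt r\,\|W\|)$.
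\item[\rm(ii)] For a matrix $F$ with $m$ rows which is a given function of $\Gamma U$, $\|\Phi\Gamma F\|_{(r)}\ls C\sqrt{\lambda r}\,\|F\|_\HS$.
\end{enumerate}
The cases $p=0$ and $J=\emptyset$ are allowed.
\end{lemma}

\begin{proof}
Write $\Gamma U=\sum_{j\ls p}t_j\,o_j\otimes v_j$ with $t_j=\sigma_j(\Gamma U)$, and complete the $o_j$ to an orthonormal basis of $\R^n$.
Put $J=\{j:t_j\gr c_1r/\sqrt n\}$ and $d_j=\sqrt{n/\max\{j,r\}}$.
Define $\Psi_0e_j=d_jv_j$ and $\Phi o_j=e_j/(t_jd_j)$ for $j\in J$, and $\Phi o_j=e_j/\sqrt r$ for the other $j\ls n$.
Then~\eqref{eq:weights} holds, and $\|\Phi\Gamma U\|\ls1$.

Let $O=[v_1\ \cdots\ v_p]$ and $D=\operatorname{diag}(d_j)$, so that $\|W\Psi_0\|_\HS\ls\|WOD\|_\HS$.
If $p<n/2$, then $r\gr n/22$ and $\|D\|\ls5$, which gives (i).
Otherwise, note that $\|WOD\|_\HS$ does not depend on the signs of the $v_j$, and has the same law as for a uniformly distributed rotation $O$.
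Its mean square is $\|W\|_\HS^2\|D\|_\HS^2/p\ls C\lambda\|W\|_\HS^2$ and its Lipschitz constant is at most $\|W\|\sqrt{n/r}$.
Concentration on the rotation group gives (i).

By Szarek's estimate and interlacing, with probability at least $1-Ce^{-cr^2}$ one has $t_j\gr c_1j/\sqrt n$ for all $r\ls j\ls p$.
Then at most $12r$ indices $j\ls n$ lie outside $J$, and
$$ \|\Phi\|\ls C/\sqrt r,\qquad \|\Phi\|_\HS\ls C\sqrt\lambda. $$
Condition on such a value of $\Gamma U$.
First, $\|\Phi\Gamma UU^*F\|_{(r)}\ls\sqrt r\,\|F\|_\HS$.
Second, $\Gamma(I-UU^*)$ is independent of $\Gamma U$.
The function $\|\Phi\Gamma(I-UU^*)F\|_{(r)}$ of this Gaussian matrix has mean at most $\sqrt r\,\|\Phi\|_\HS\|F\|_\HS$.
Its Lipschitz constant is at most $\|\Phi\|\,\|F\|_\HS$, because the Ky Fan norm is dominated by the trace norm.
Gaussian concentration, at $r$ times this constant, gives (ii).
\end{proof}

In the next proposition the vectors $z_i$ and $a_i$ may depend on $\Gamma$.

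\begin{proposition}\label{prop:edge}
With probability at least $1-e^{-n}$ the following holds.
Let $z_1,\ldots,z_M\in\cV$ be such that $\Sigma=\frac1M\sum z_i\otimes z_i$ is invertible, let $a_1,\ldots,a_M\in B_1^m$, and put
$$ A=\frac1M\sum_{i=1}^Ma_i\otimes\Sigma^{-1/2}z_i. $$
If $\Gamma A$ has an inverse $S$ with $\|S\|_\HS\ls\rho$, then there is a positive integer $r\ls\min\{n,\lambda^6\rho+\lambda^2\sqrt n\}$ such that
\begin{equation}\label{eq:count}
\sum_{i=1}^n\frac{\sigma^2}{\sigma_i(A)^2+\sigma^2}\ls r,\qquad\text{where }\sigma:=\frac{\lambda^3}r.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The event.}
For an integer $r\in[\lambda^2\sqrt n,n]$ put
$$ \theta=\lambda^{-2},\qquad q=\lceil r^2/\lambda^2\rceil,\qquad h=8\lfloor r/64\rfloor. $$
A \emph{sample} is an average of $q$ matrices from $\{0,\pm e_l\otimes\Sigma^{-1/2}z_i:l\ls m,\ i\ls M\}$.
A \emph{configuration} consists of $r$, the sequence $(z_i)$, an integer $k\in[r/4,n]$, three samples $A_1,A_2,A_3$ and a set of $h$ indices in $\{1,\ldots,n\}$.
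For a given $r$ there are at most $e^{C\lambda(M+q)}\ls e^{Cr^2/\lambda}$ configurations.

The following objects are attached to a configuration.
Put
$$ \tau=2\sigma\sqrt{\lambda k/r}\gr\sigma,\qquad \beta=\theta/\tau,\qquad Q_1=A_1^*A_1+\sigma^2I, $$
and fix an orthonormal eigenbasis of $A_1^*A_1$ depending only on $A_1$.
Let $H$ be the span of the $h$ basis vectors with the chosen indices.
Let $X$ be the span of the remaining basis vectors $v$ with $|A_1v|\gr\sigma$.
Discard the configuration unless $p=\dim X\gr n-11r$.
Identify $X$ with $\R^p$ and write $A_1|_X=U\Delta$, where $U$ has orthonormal columns and $\Delta\succeq\sigma I$ is diagonal.
Take $J,\Phi,\Psi_0$ from Lemma~\ref{lem:weights}, and define on $\R^J\oplus H$
$$ \Psi(\xi,u)=\Delta^{-1}\Psi_0\xi+\beta u\in X\oplus H,\qquad \pi(\xi,u)=u. $$
These operators do not depend on $A_2$ or $A_3$.
Let $W_0$ be obtained from $W=(A_2-A_1)Q_1^{-1/2}$ by deleting its $h/4$ largest singular values, and put
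$$ F=(A_3-A_2)\Psi+W_0Q_1^{1/2}\Psi+\beta A_1\pi. $$
For every configuration, require Lemma~\ref{lem:weights}(i) for $\sigma\Delta^{-1}$ and $W_0Q_1^{1/2}\Delta^{-1}$, and Lemma~\ref{lem:weights}(ii) for $F$.
By the union bound this event has probability at least $1-e^{-n}$.
Fix $\Gamma$ in it.
All expectations below refer to auxiliary sampling.

\smallskip
\emph{Choice of a configuration.}
Let $r$ be the least positive integer satisfying~\eqref{eq:count}; clearly $r\ls n$.
Assume $r>\lambda^2\sqrt n$, since otherwise the proof is finished.
By minimality, the sum in~\eqref{eq:count} is at least $(r-1)^3/r^2\gr r/2$.
Hence some $k\gr r/4$ satisfies $\sigma_k(A)\ls\tau=2\sigma\sqrt{\lambda k/r}$, because otherwise the sum would be less than $r/4+\sum_{k\ls n}r/(4\lambda k)\ls r/2$.
Fix this $k$.

Let $Y$ equal $\operatorname{sign}(a_{il})\,e_l\otimes\Sigma^{-1/2}z_i$ with probability $|a_{il}|/M$, and $0$ otherwise.
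Then $\E Y=A$ and $\E Y^*Y\preceq I$.
As in Maurey's method~\cite{Pisier}, the average $\tilde A$ of $q$ independent copies is a random sample with mean $A$, and for every fixed $B$
\begin{equation}\label{eq:maurey} \E\|(\tilde A-A)B\|_\HS^2\ls q^{-1}\|B\|_\HS^2\ls\theta^2\sigma^2\|B\|_\HS^2. \end{equation}
Put $Q=A^*A+\sigma^2I$, so that $\sigma^2\tr Q^{-1}\ls r$.
Choose a sample $A_1$ with $\|(A_1-A)Q^{-1/2}\|_\HS\ls\theta\sqrt r$.
On a subspace $E$ of codimension at most $4\theta^2r\ls h/8$ one has $|(A_1-A)v|\ls\frac12|Q^{1/2}v|$, and therefore
\begin{equation}\label{eq:compare} \tfrac12|Q^{1/2}v|\ls|Q_1^{1/2}v|\ls\tfrac32|Q^{1/2}v|\qquad(v\in E). \end{equation}
By the min-max principle, $\sigma^2\tr Q_1^{-1}\ls5r$, and at least $k/2\gr h$ eigenvalues of $Q_1$ are at most $9\tau^2$.
Among the corresponding basis vectors $v$, let $H$ be spanned by the $h$ vectors with the smallest $|S^*v|$.
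Then
\begin{equation}\label{eq:H} \|P_HS\|_\HS^2\ls2h\rho^2/k,\qquad \|Q_1^{1/2}|_H\|\ls3\tau. \end{equation}
At most $10r$ basis vectors have $|A_1v|<\sigma$, so $p\gr n-11r$.
The operator $\Psi$ is now determined.
By~\eqref{eq:maurey} and Markov's inequality there is a sample $A_2$ with
$$ \|(A_2-A)Q^{-1/2}\|_\HS\ls2\theta\sqrt r,\qquad \|(A_2-A)\Psi\|_\HS\ls2\theta\sigma\|\Psi\|_\HS. $$
The third sample $A_3=\tilde A$ is left random.

\smallskip
\emph{The perturbation.}
By~\eqref{eq:compare}, the restriction of $W$ to $Q_1^{1/2}E$ has Hilbert--Schmidt norm at most $6\theta\sqrt r$.
This subspace has codimension at most $h/8$.
Hence $\|W_0\|_\HS\ls6\theta\sqrt r$ and $\|W_0\|\ls C\theta$.
Also $\|\sigma\Delta^{-1}\|\ls1$, $\|\sigma\Delta^{-1}\|_\HS^2\ls10r$ and $\|Q_1^{1/2}\Delta^{-1}\|\ls\sqrt2$.
The two instances of Lemma~\ref{lem:weights}(i), together with~\eqref{eq:H}, now give
$$ \sigma\|\Psi\|_\HS\ls C\sqrt{\lambda r},\qquad \|W_0Q_1^{1/2}\Psi\|_\HS\ls C\theta\sqrt{\lambda r},\qquad \|\beta A_1\pi\|_\HS\ls3\theta\sqrt r. $$
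With~\eqref{eq:maurey} it follows that $\E\|F\|_\HS\ls C\theta\sqrt{\lambda r}$.
Lemma~\ref{lem:weights}(ii) holds for every value of $A_3$, so by convexity
\begin{equation}\label{eq:kyfan} \|\Phi\Gamma\,\E F\|_{(r)}\ls\E\|\Phi\Gamma F\|_{(r)}\ls C\theta\lambda r=Cr/\lambda. \end{equation}
In particular $s_{h/4}(\Phi\Gamma\,\E F)\ls1/2$.

The operator $\E F$ differs from $(A-A_1)\Psi+\beta A_1\pi$ by an operator of rank at most $h/4$.
By~\eqref{eq:weights}, $\Phi\Gamma A_1\Psi(\xi,u)=\xi+\beta\Phi\Gamma A_1u$.
Consequently
$$ \Phi\Gamma A\Psi(\xi,u)=\xi+Z(\xi,u)+Z'(\xi,u),\qquad \|Z\|\ls\tfrac12,\quad \rank Z'\ls h/2. $$

\smallskip
\emph{Conclusion.}
For $u\in H$ there is a unique $\xi\in\R^J$, linear in $u$, such that $w=\xi+Z(\xi,u)$ is orthogonal to $\R^J$.
It satisfies $|\xi|\ls|u|$ and $|w|\ls|u|$.
For $u$ in a subspace of $H$ of dimension at least $h/2$ one also has $Z'(\xi,u)=0$.
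For these $u$, the vector $y=\Gamma A\Psi(\xi,u)=\Phi^{-1}w$ satisfies
$$ |y|\ls\sqrt r\,|u|,\qquad P_HSy=\beta u, $$
by~\eqref{eq:weights} and $X\perp H$.
Thus $P_HS$ has at least $h/2$ singular values not smaller than $\beta/\sqrt r$, and $\|P_HS\|_\HS\gr c\beta$.
Comparison with~\eqref{eq:H} gives
$$ \rho\gr c\beta\sqrt{k/r}=\frac{c\theta}{2\sigma\sqrt\lambda}=\frac{cr}{2\lambda^{11/2}}. $$
Hence $r\ls\lambda^6\rho$.
\end{proof}

\section{Determinants and the upper estimates}

If $I\in\cD(K)$, then $B_2^n\subset K$ and $K^\circ\subset B_2^n$ by Lemma~\ref{lem:design}(i).
The next lemma turns a determinant inequality into a distance estimate.

\begin{lemma}\label{lem:greedy}
Suppose $I\in\cD(K)$.
Let $L$ be a body, let $T_0$ be invertible with $T_0(K)\subset L$, and let $\rho,b>0$ satisfy
$$ \det(T_0T_0^*+\Sigma/\rho)\ls e^{b\rho}(\det T_0)^2\qquad\text{for all }\Sigma\in\cD(L). $$
Then $\BM(K,L)\ls2\lceil(b+1)\rho\rceil$.
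\end{lemma}

\begin{proof}
Put $k=\lceil(b+1)\rho\rceil$ and start from $T=T_0$.
As long as there are $y\in L$ and $f\in K^\circ$ with $\langle T^{-1}y,f\rangle\gr k$, replace $T$ by $T+k^{-1}y\otimes f$.
Each step at least doubles $|\det T|$.
Suppose $k$ steps are made.
Then $T=T_0+YF^*$, where $Y$ and $F$ have columns $y_i/\sqrt k$ and $f_i/\sqrt k$.
Thus $YY^*\in\cD(L)$ and $\|F\|_\HS\ls1$.
Since $T=[T_0\ \ \rho^{-1/2}Y]\,[I\ \ \rho^{1/2}F]^*$, the Cauchy--Binet formula and Cauchy--Schwarz give
$$ 4^k(\det T_0)^2\ls\det(T_0T_0^*+YY^*/\rho)\det(I+\rho FF^*)\ls e^{(b+1)\rho}(\det T_0)^2, $$
which is impossible.
So the process stops earlier, with $T(K)\subset2L$ and $T^{-1}(L)\subset kK$.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $A(K)\subset B_1^p$, and let $a_1,\ldots,a_p$ be the rows of $A$.
Suppose that $\sum_jc_j\,a_j\otimes a_j\succeq\Sigma_0^{-1}$ for some $c_j\gr0$ and an invertible $\Sigma_0\in\cD(K)$.
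Then $R(K)\ls10(\sum_jc_j)^{1/3}$.
\end{proposition}

\begin{proof}
Assume $\Sigma_0=I$ and put $\rho^3=\sum c_j$.
Since $|a_j|\ls1$, one has $\rho\gr1$.
Fix a body $L$.
For $\eta\gr0$ let $Z(\eta)$ be the maximum of $\det(TT^*+\eta^2\Sigma)$ over $\Sigma\in\cD(L)$ and $T=\sum_jy_j\otimes a_j$ with $y_j\in L$.
Every such $T$ maps $K$ into $L$.
The function $Z$ is continuous, and $Z(0)>0$ because $A$ is injective.

Fix $\eta>0$ and a maximizing pair, and put
$$ B=TT^*+\eta^2\Sigma,\qquad \kappa=\eta^2\tr(B^{-1}\Sigma),\qquad \Pi=I-T^*B^{-1}T. $$
Then $\Pi\succeq0$ and $\tr\Pi=\kappa$.
Some $y\in L$ satisfies $\langle B^{-1}y,y\rangle\gr\kappa/\eta^2$.
Replacing $y_j$ by $\pm y$ adds $w\otimes a_j$ to $T$, where $w=\pm y-y_j$, and multiplies the determinant by
$$ \bigl(1+\langle B^{-1}Ta_j,w\rangle\bigr)^2+\langle B^{-1}w,w\rangle\langle\Pi a_j,a_j\rangle. $$
To see this, decompose $(a_j,0)$ along the row space of $[T\ \ \eta\Sigma^{1/2}]$ and its orthogonal complement; the second component has squared length $\langle\Pi a_j,a_j\rangle$.
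For one of the two signs, $\langle B^{-1}w,w\rangle\gr\kappa/\eta^2$.
Maximality therefore gives $\kappa\langle\Pi a_j,a_j\rangle\ls\eta^2$ for every $j$.
Summing with the weights $c_j$ yields $\kappa^2\ls\eta^2\rho^3$.

The eigenvalues $t_i$ of $\eta^2B^{-1}\Sigma$ lie in $[0,1]$ and have sum $\kappa$.
Using the same pair at $\eta/2$,
$$ Z(\eta/2)\gr Z(\eta)\prod_i(1-\tfrac34t_i)\gr4^{-\kappa}Z(\eta)\gr4^{-\eta\rho^{3/2}}Z(\eta). $$
Iteration gives $Z(\eta)\ls16^{\eta\rho^{3/2}}Z(0)$, and hence $Z(\rho^{-1/2})\ls e^{3\rho}Z(0)$.
Apply Lemma~\ref{lem:greedy}, with $b=3$, to a maximizer $T_0$ for $Z(0)$.
\end{proof}

By Lemmas~\ref{lem:design}(ii) and~\ref{lem:hash}, applied to a nearly optimal pair in~\eqref{eq:Lambda}, there are a position of $K$ and an operator $A$ such that
\begin{equation}\label{eq:position}
I\in\cD(K),\qquad A(K)\subset B_1^p,\qquad p\ls Cn\lambda,\qquad \sum_i\sigma_i(A)^{-2}\ls\Lambda_1^2,\quad \Lambda_1:=C\lambda\Lambda(K).
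\end{equation}

\begin{proposition}\label{prop:upper}
With probability at least $1-Cn^{-2}$, $\BM(K,G_m)\ls C\lambda\Lambda_1^{2/3}$.
\end{proposition}

\begin{proof}
Put $r=\lceil\Lambda_1^{2/3}\rceil$, and assume $r<n$, since the distance is at most $n$.
Take $A$ from~\eqref{eq:position}, add zero rows to obtain $m$ rows, and write $A=UB^{-1}$, where $U$ has $n$ orthonormal columns and $\|B\|_\HS\ls\Lambda_1$.
Then $T_0=\Gamma A$ maps $K$ into $G_m$.
Its inverse $S=B(\Gamma U)^{-1}$ satisfies
$$ Sg_l=BU^*e_l+Sg_l',\qquad g_l':=\Gamma(I-UU^*)e_l. $$
Each $g_l'$ is centered Gaussian with covariance at most $I$, and is independent of $\Gamma U$.

Let $v_j$ be the right singular vector of $\Gamma U$ for $t_j=\sigma_j(\Gamma U)$.
Up to sign, it is uniformly distributed on the sphere.
With probability at least $1-Cn^{-2}$,
$$ t_j\gr c_1j/\sqrt n\quad(j>r),\qquad |Bv_j|^2\ls C\lambda\Lambda_1^2/n\quad(j\ls n),\qquad t_1\gr n^{-3}. $$
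The last estimate uses the bound $\Pp\{t_1\ls\eps/\sqrt n\}\ls C\eps$ of~\cite{Edelman}.
Let $P$ be the orthogonal projection whose kernel is spanned by $Bv_1,\ldots,Bv_r$ and the top $r$ left singular vectors of $B$.
Then
$$ \|PB\|\ls\Lambda_1/\sqrt r\ls r,\qquad \|PS\|_\HS^2\ls\sum_{j>r}t_j^{-2}|Bv_j|^2\ls C\lambda r^2. $$
Outside a further event of probability $n^{-2}$, Gaussian concentration gives $|PSg_l|\ls C\lambda r$ and $|Sg_l|\ls n^C$ for all $l$.
By convexity these bounds hold on all of $G_m$.
Take $\rho=\lambda r$.
Fischer's determinant inequality for the range and kernel of $P$ gives, for every $\Sigma\in\cD(G_m)$,
$$ \ln\det(I+S\Sigma S^*/\rho)\ls\rho^{-1}\tr(PS\Sigma S^*P)+Cr\ln n\ls C\rho. $$
Lemma~\ref{lem:greedy} completes the proof.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper estimate is Proposition~\ref{prop:upper}.
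For the lower estimate, work on the events of Lemma~\ref{lem:rigid} and Propositions~\ref{prop:linear} and~\ref{prop:edge}.
The total probability of failure is less than $1/n$.

Let $d=\BM(K,G_m)$ and $T(K)\subset G_m\subset dT(K)$.
Lemma~\ref{lem:rigid} gives $\ell_K(T^{-1})\ls2d$.
By Lemmas~\ref{lem:design}(ii) and~\ref{lem:sample} there are $z_1,\ldots,z_M\in\cV$ such that $\Sigma=\frac1M\sum z_i\otimes z_i$ satisfies
$$ \|\Sigma^{-1/2}T^{-1}\|_\HS\ls\rho:=C\sqrt\lambda\,d. $$
Choose $a:\cV\to B_1^m$ with $\Gamma a(x)=Tx$, and form $A$ as in Proposition~\ref{prop:edge} with $a_i=a(z_i)$.
Then $\Gamma A=T\Sigma^{1/2}$, so that proposition provides $r$ and $\sigma=\lambda^3/r$ satisfying~\eqref{eq:count}.
In particular,
$$ \sigma_i(A)\gr\sigma\quad(i>2r),\qquad \sum_{i>2r}\sigma_i(A)^{-2}\ls2r/\sigma^2. $$

Let $A_0$ be given by Proposition~\ref{prop:linear}, and change coordinates in the domain so that $\Sigma=I$.
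Then $A-A_0=\frac1M\sum(a(z_i)-A_0z_i)\otimes z_i$, and Bessel's inequality gives $\|A-A_0\|_\HS\ls\lambda^4/\sqrt n$.
Put $r'=\lceil4\lambda^2r\rceil$ and $r_1=2r+r'$.
Since $r\ls n$, one has $s_{r'+1}(A-A_0)\ls\sigma/2$.
Hence $\sigma_{i+r'}(A_0)\gr\sigma_i(A)/2$ for $2r<i\ls n-r'$, and
$$ \sum_{i>r_1}\sigma_i(A_0)^{-2}\ls8r/\sigma^2\ls r^3. $$
Apply Lemma~\ref{lem:hash} to $A_0$ with $t=\lambda^4$, and then Lemma~\ref{lem:removal} with $r_1$ in place of $r$.
This gives $\Lambda(K)^2\ls C\lambda^9r^3$.
If $r_1\gr n$, the same bound follows directly from~\eqref{eq:range}.
Therefore
$$ \Lambda(K)^{2/3}\ls C\lambda^3r\ls C\lambda^{10}d+C\lambda^5\sqrt n. $$
By~\eqref{eq:range} and $\lambda\ls n^{1/40}$, the last term is at most half of the left hand side.
This proves the lower estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The lower bound in~\eqref{eq:general} follows from Theorem~\ref{thm:main}.
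For the upper bound, take $A$ from~\eqref{eq:position} and put $r=\lceil n^{1/4}\Lambda_1^{1/2}\rceil$; one may assume $r<n$.
Since $\sigma_{r+1}(A)^{-2}\ls\Lambda_1^2/r$, Lemma~\ref{lem:removal} gives $\Sigma\in\cD(K)$ and $A'$ with $A'(K)\subset B_1^r$ and
$$ |\Sigma^{-1/2}v|^2\ls\frac{4\Lambda_1^2}r|Av|^2+8r^2|A'v|^2\qquad(v\in\R^n). $$
Proposition~\ref{prop:exchange} applies to $x\mapsto\frac12(Ax,A'x)$, with weights of total mass at most $C(p\Lambda_1^2/r+r^3)\ls C\lambda r^3$.
This proves~\eqref{eq:general}.

Now let $K$ have enough symmetries and be in the position of Section~1, and write $\zeta=\zeta(K)$.
Averaging $x\otimes x$ over the orbit of a unit vertex shows that $I/n\in\cD(K)$.
An optimal measure $\mu$ in the definition of $\zeta$ may be averaged over the symmetries, and then $\int u\otimes u\,d\mu=I/n$.
Testing on a unit vertex gives $\zeta\gr1/n$.
Draw $p=\lceil Cn\lambda\rceil$ independent vectors $u_j$ from $\mu$.
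By the matrix and scalar Chernoff inequalities, with positive probability
$$ \sum_ju_j\otimes u_j\succeq\frac p{2n}I,\qquad \sum_j|\langle u_j,x\rangle|\ls2p\zeta\quad(x\in\cV). $$
Proposition~\ref{prop:exchange}, with $a_j=u_j/(2p\zeta)$, $c_j=8n^2p\zeta^2$ and $\Sigma_0=I/n$, gives
\begin{equation}\label{eq:zetaupper} R(K)\ls C(\lambda n^2\zeta)^{2/3}. \end{equation}

Conversely, let $A,V$ be as in~\eqref{eq:Lambda}, and let $a_j$ be the nonzero rows of $A$.
The probability measure with masses proportional to $|a_j|$ at the points $a_j/|a_j|$ shows that $\sum|a_j|\ls1/\zeta$.
So the trace norm of $A$ is at most $1/\zeta$.
Since $K\subset B_2^n$, Lemma~\ref{lem:design}(ii) bounds the trace norm of $V$ by $C\sqrt\lambda\,\ell_K(V)$.
From $1=\det(VA)\ls\prod_{i\ls n}s_i(V)s_i(A)$ and the arithmetic--geometric mean inequality, the product of the two trace norms is at least $n^2$.
Thus $n^2\zeta\ls C\sqrt\lambda\,\Lambda(K)$.
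Together with~\eqref{eq:zetaupper} and the lower bound in~\eqref{eq:general}, this proves~\eqref{eq:radius}.
\end{proof}

The powers of $\lambda$ have not been optimized.
For a polytope without symmetries the distance to $G_m$ is determined, but the radius is not: apart from logarithms, the two sides of~\eqref{eq:general} differ by the factor $(n^{3/2}/\Lambda(K))^{1/6}\ls Cn^{1/12}$.
The loss comes from Proposition~\ref{prop:exchange}, which controls $\Pi$ only on the rows of $A$, whereas rotation invariance controls every direction in the Gaussian case.
Whether $R(K)\sim\Lambda(K)^{2/3}$ holds for all polytopes is left open.

\footnotesize
\noindent{\bf Keywords:} Banach--Mazur radius; Gaussian polytopes; Factorization through $\ell_1$; Small singular values.

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 46B07, 46B20, 60B20.

\end{document}
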